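\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Mycielski's Conjecture on Connected Theories Is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
A theory is connected if, whenever it is locally interpretable in a disjoint union of two theories, it is locally interpretable in one of them. Mycielski conjectured that all the well-known theories of mathematics are connected. This has been confirmed for several theories of order, for all sequential theories and for real closed fields. We refute the conjecture: neither $\Th(\R,+,<)$ nor $\Th(\Z,+)$ is connected.

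We also prove that Presburger arithmetic with order is connected, and so is every theory of rings without zero divisors. This decides the question for each of $\N,\Z,\Q,\R,\C$ with addition, with or without order and multiplication.
\end{abstract}

\section{Introduction}
This paper is about whether a theory can be assembled from two pieces that do not interact, neither of which suffices alone. Theories for which this is impossible are called \emph{connected}. They are the join-irreducible elements of the lattice of local interpretability. Mycielski expected every familiar mathematical theory to be connected, and the published results known to us all point that way.

We show that the expectation fails for two textbook theories, and we prove it in further cases.
\begin{itemize}
\item The theory of the ordered additive group of the reals is not connected. It can be assembled from a discrete unbounded piece and a dense bounded piece.
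\item The theory of the additive group of the integers is not connected. It is not even a finite join of connected theories.
\item Every theory of fields is connected, and so is Presburger arithmetic with order. Both facts rest on one counting lemma about sums in a disjoint union.
\end{itemize}

\subsection{Plan of the Paper}
Section~\ref{status} describes the conjecture and the earlier work, and states our results. Section~\ref{basic} contains the definitions. The counterexamples are in Sections~\ref{reals} and~\ref{groups}. Section~\ref{rings} proves the counting lemma and applies it to rings, and Section~\ref{pres} applies it to Presburger arithmetic. A reader who only wants the refutation may stop after Section~\ref{reals}.

\section{Mycielski's Conjecture}\label{status}
Mycielski proposed his notion of interpretability in 1962. The resulting lattice was introduced in \cite{Myc77} and studied, as the \emph{lattice of chapters}, by Mycielski, Pudl\'ak and Stern \cite{MPS90}. Its join is given by the disjoint union $U\sqcup V$ of theories.

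\begin{defn}
A theory $T$ is \emph{connected} if, whenever $U\sqcup V$ locally interprets $T$, one of $U$ and $V$ locally interprets $T$.
\end{defn}

Mycielski reasoned that a disconnected theory would be better studied through its parts. He therefore conjectured that all well-known theories of mathematics are connected; see the account by Stern and \'Swierczkowski \cite{SS94}. As reported there, the conjecture has been confirmed for the following theories.
\begin{itemize}
\item Linear orders without a last element, $\Th(\Q,<)$ and $\Th(\N,<)$.
\item All sequential theories, including $\mathsf{PA}$, $\mathsf{ZF}$, $\mathsf{GB}$ and $\Th(\N,+,\times)$. This is due to Pudl\'ak \cite{Pud83}; see also \cite{MPS90}.
\item A class of ordered theories that includes ordered fields and real closed fields. This is the main result of \cite{SS94}.
\end{itemize}

Since `well-known' is not a mathematical notion, a counterexample is only of interest if its status is beyond dispute. We know of none in the literature. Ours is the theory of divisible ordered abelian groups, which lies between the connected theories $\Th(\Q,<)$ and $\Th(\R,+,\times,<)$.

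\begin{thm}\label{A}
The theory $\Th(\R,+,<)=\Th(\Q,+,<)$ is not connected. The same holds for every theory that is locally interpretable in it and locally interprets the theory of densely ordered abelian groups.
\end{thm}

In particular, the finitely axiomatized theory of densely ordered abelian groups is a counterexample. Our second example is the theory of addition on the integers, which was the subject of Presburger's paper \cite{Pre29}.

\begin{thm}\label{B}
The theory $\Th(\Z,+)$ is not connected. It is not mutually locally interpretable with any finite disjoint union of connected theories.
\end{thm}

The next theorem extends the result of \cite{SS94} on ordered fields to all fields. It covers, for instance, algebraically closed, $p$-adically closed and differentially closed fields.

\begin{thm}\label{Cthm}
Suppose that $T$ proves that $+$ and $\times$ make the universe a ring without zero divisors. Then $T$ is connected. The signature of $T$ may contain any further symbols.
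\end{thm}

\begin{thm}\label{D}
The theory $\Th(\Z,+,<)$ is connected.
\end{thm}

Together, these theorems answer one precise form of Mycielski's question completely.

\begin{cor}\label{table}
Consider $\N$, $\Z$, $\Q$, $\R$ or $\C$ with addition, with or without multiplication, and (except for $\C$) with or without order. The theory of such a structure is connected unless the structure is $(\Z,+)$, $(\Q,+,<)$ or $(\R,+,<)$. In these three cases it is not connected.
\end{cor}

Groups interpretable in a disjoint union have also been studied in model theory, by Berarducci and Mamino \cite{BM15} under stability assumptions and by Wagner \cite{Wag16} under simplicity assumptions. Theorems~\ref{Cthm} and~\ref{D} require arguments that assume nothing about the two sides.

\section{Basic Definitions}\label{basic}
All structures have at least two elements, and all ordered groups are linearly ordered. \emph{Definable} means definable with parameters.

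An \emph{interpretation} of a structure $\mathcal K$ in $\cM$ is a surjection $\pi$ from a definable set $X\subseteq M^m$ onto $K$ such that equality, the basic relations and the graphs of the basic operations have definable preimages. We then regard $K$ as a definable set, namely as a quotient of $X$.

A theory $U$ \emph{interprets} a sentence $\varphi$ if there are fixed formulas such that $U$ proves that, for some values of their parameters, they define an interpretation of a model of $\varphi$. It \emph{locally interprets} $T$ if it interprets every theorem of $T$. As in \cite{Myc77,MPS90}, interpretations may thus have any dimension, may use parameters, and need not preserve equality.

The \emph{disjoint union} $\cM\sqcup\cN$ is the two-sorted structure with sorts $\cM$ and $\cN$ and no further relations. An interpretation in it has a domain $X\subseteq M^m\times N^n$. The models of $U\sqcup V$ are the structures $\cM\sqcup\cN$ with $\cM\models U$ and $\cN\models V$.

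An induction on formulas gives the following case of the Feferman--Vaught theorem.
\begin{itemize}
\item[(FV)] Every formula of the two-sorted language is equivalent to a finite disjunction of conjunctions $\varphi(\bar u)\wedge\psi(\bar v)$, where $\varphi$ speaks only of the first sort and $\psi$ only of the second.
\end{itemize}
So $\Th(\cM)\sqcup\Th(\cN)$ is complete. It therefore locally interprets the theory of any structure interpretable in $\cM\sqcup\cN$.

The two lemmas below are standard.

\begin{lem}\label{crit}
Suppose that for each theorem $\varphi$ of $T$ there is a theorem $\psi$ of $T$ with the following property: if $\cM\sqcup\cN$ interprets a model of $\psi$, then $\cM$ or $\cN$ interprets a model of $\varphi$. Then $T$ is connected.
\end{lem}

\begin{proof}
If every model of a theory $U$ interprets a model of $\varphi$, then $U$ interprets $\varphi$. Indeed, finitely many choices of defining formulas suffice by compactness, and we can pad them to a common dimension and combine them by cases.

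Suppose that neither $U$ nor $V$ locally interprets $T$. Taking a conjunction, we find a theorem $\varphi$ of $T$ that neither interprets. So there are $\cM\models U$ and $\cN\models V$ that interpret no model of $\varphi$. Then $\cM\sqcup\cN$ interprets no model of $\psi$, and $U\sqcup V$ does not locally interpret $T$.
\end{proof}

We work in $\cM\sqcup\cN$. A definable set is \emph{left} if it is the image of a definable subset of some $M^m$ under a definable map. \emph{Right} sets are defined in the same way using $N$. Finite sets are left. Left sets are closed under definable subsets, definable images, finite unions and finite products. Every statement about left and right sets has a mirror image, which we also use.

\begin{lem}\label{orth}
Let $Y$ be left and $Z$ right.
\begin{enumerate}[a.]
\item A definable subset of $Y\times Z$ is a finite union of rectangles $Y'\times Z'$ with definable sides. Hence a definable family of subsets of $Y$ indexed by $Z$ has only finitely many members.
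\item A set that is both left and right is finite.
\item A structure with domain $Y$ and definable basic relations and operations is interpretable in $\cM$.
\item A definable set with no infinite right subset is left.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (c), pull back to powers of $M$ and $N$ and apply (FV). For (b), apply (a) to the family of singletons.

We prove (d). By (FV), any definable set is a finite union of images of definable maps $s$ whose domains have the form $Y\times Z$, with $Y$ left and $Z$ right. In our case each set $s(\{y\}\times Z)$ is right, hence finite. So the kernel of $z\mapsto s(y,z)$ has finitely many classes. By (a), only finitely many kernels occur as $y$ varies. Let $Z_0\subseteq Z$ be a finite set meeting all their classes. Then $s(Y\times Z)=s(Y\times Z_0)$, which is left.
\end{proof}

\section{The Ordered Group of the Reals}\label{reals}
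Let $\I=([0,1),\oplus,<)$, where $\oplus$ is addition modulo $1$. We start from the familiar splitting of a real into its integer and fractional parts, which is used for example in \cite{Wei99}.

\begin{lem}\label{floor}
The structure $(\Z,+,<)\sqcup\I$ interprets $(\R,+,<)$ without parameters.
\end{lem}

\begin{proof}
Represent $n+u$ by $(n,u)\in\Z\times[0,1)$. The order is lexicographic. The sum of $(n,u)$ and $(n',u')$ is $(n+n'+1,u\oplus u')$ if $u\oplus u'<u$, and $(n+n',u\oplus u')$ otherwise.
\end{proof}

We show that neither side can do the job alone. For the first side, this follows from the stronger theorem of Pakhomov and Zapryagaev \cite{PZ20} that linear orders interpretable in $(\N,+)$ are scattered. We include a short proof of what we need.

\begin{prop}\label{nodense}
The structure $(\Z,+,<)$ interprets no dense linear order.
\end{prop}

\begin{proof}
Suppose it does. Each $\Z^n$ has a definable well-ordering, so we can choose representatives and assume that the order lives on a definable set $X\subseteq\Z^n$. Apply Presburger's quantifier elimination to the formula that defines its open intervals. We obtain an integer $m\geq1$ and a finite set of integer matrices $D$ such that every open interval is a finite union of \emph{cells}
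\[
\{x\in c+m\Z^n : Dx\leq b\}.
\]
Only $b$, $c$ and the choice of $D$ from the finite set vary.

Let $K_D=\{x\in\R^n:Dx\leq0\}$, a rational cone, and let $d_D$ be its dimension. Write $\#_tY$ for $|Y\cap[-t,t]^n|$. Consider a nonempty cell $Y$ with matrix $D$. A polyhedron is the sum of its recession cone and a bounded set, so $\#_tY=O(t^{d_D})$. On the other hand, $Y$ contains a translate of $K_D\cap m\Z^n$, and that set contains $d_D$ independent vectors with all their combinations over $\N$. So $\liminf_t\#_tY/t^{d_D}\geq\varepsilon_D$, where $\varepsilon_D>0$ depends only on $D$.

Let $\varepsilon$ be the least $\varepsilon_D$. For each nonempty open interval $J$ there is then a natural number $d(J)$ such that
\[
\varepsilon\leq\liminf_t\#_tJ/t^{d(J)}\quad\text{and}\quad\limsup_t\#_tJ/t^{d(J)}<\infty .
\]
Choose $J$ with $d(J)$ least. All nonempty open subintervals $J'$ of $J$ satisfy $d(J')=d(J)$. By density, $J$ contains infinitely many pairwise disjoint ones. Each contributes at least $\varepsilon$ to $\liminf_t\#_tJ/t^{d(J)}$, a contradiction.
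\end{proof}

There is a structure theory for groups definable in ordered vector spaces; see Eleftheriou and Starchenko \cite{ES07}. For the second side, a direct argument with measures is enough.

\begin{prop}\label{noorder}
The structure $\I$ interprets no ordered group.
\end{prop}

\begin{proof}
Suppose it interprets an ordered group $G$. Sets definable in $\I$ are bounded and definable in $(\R,+,<)$. The latter sets are \emph{semilinear}: they are finite unions of convex polyhedra given by strict and weak linear inequalities. Every definable equivalence relation in $(\R,+,<)$ has a definable set of representatives \cite[Chapter~6, (1.2)]{vdD98}. So we may assume that $G$ is a bounded semilinear subset of $\R^n$ with a semilinear product and a semilinear order $\prec$. Let $e$ be the identity.

Let $d$ be the largest dimension of a polyhedron making up $G$. Let $\mu$ be $d$-dimensional Hausdorff measure on $G$. Then $0<\mu(G)<\infty$.

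The graph of the product is a finite union of convex polyhedra, and a function with a convex graph is the restriction of an affine map. So $G\times G$ splits into finitely many semilinear pieces on each of which the product is $L$-Lipschitz, for a single constant $L\geq1$. It follows that $\mu(gY)\leq L^d\mu(Y)$ for every $g\in G$ and every semilinear $Y\subseteq G$. Applying this to $g^{-1}$ and $gY$, we get
\[
\mu(gY)\geq L^{-d}\mu(Y).
\]

Let $g\succ e$ and $Y=\{x:e\preceq x\prec g\}$. The sets $g^kY$, for $k\in\N$, are pairwise disjoint, and each has measure at least $L^{-d}\mu(Y)$. So $\mu(Y)=0$. By translation, every $\prec$-bounded interval is null.

Now let $W$ be the set of pairs $(x,y)$ such that $x$ lies between $e$ and $y$, endpoints included. This set is semilinear, and its section over each $y$ is null. By Fubini's theorem, $W$ and its transpose are null for $\mu\times\mu$. Together they cover $G_+\times G_+$ and $G_-\times G_-$, where $G_+=\{x:x\succeq e\}$ and $G_-=\{x:x\preceq e\}$. So $\mu(G_+)=\mu(G_-)=0$, which contradicts $\mu(G)>0$.
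\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $T$ be as in the theorem. By Lemma~\ref{floor}, the theory $\Th(\Z,+,<)\sqcup\Th(\I)$ locally interprets $T$. If one of the two sides locally interpreted $T$, then $(\Z,+,<)$ or $\I$ would interpret a densely ordered abelian group. Propositions~\ref{nodense} and~\ref{noorder} exclude this.
\end{proof}

\section{Groups without Order}\label{groups}
Here the decomposition is by primes. Call a prime $p$ \emph{critical} for an abelian group if multiplication by $p$ is injective or surjective, but not both. This is a first-order property of the group. We use the following known results.
\begin{itemize}
\item \emph{Neumann's lemma.} If finitely many cosets cover a group, then those that belong to subgroups of finite index already cover it \cite[Section~4.2]{Hod93}.
\item \emph{The Baur--Monk theorem.} In a module $A$, each definable subset of $A^n$ is a Boolean combination of cosets of subgroups defined by positive primitive (pp) formulas without parameters \cite[Appendix~A.1]{Hod93}.
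\item \emph{The Hrushovski--Pillay theorem.} In a group interpretable in a one-based structure, each definable subset is a Boolean combination of cosets of definable subgroups. Modules are one-based. See \cite{HP87} and \cite[Chapter~4]{Pil96}.
\item \emph{Szmielew's theorem.} Every abelian group is elementarily equivalent to a direct sum of copies of $\Q$ and of the groups $\Z_{(p)}$, $\Z(p^\infty)$ and $\Z/p^j\Z$ \cite{Szm55}.
\end{itemize}
The next proof follows the pattern of the analysis of groups interpretable in one-based groups by Evans, Pillay and Poizat \cite{EPP90}.

\begin{prop}\label{nocrit}
Let $A$ be a module on which multiplication by $p$ is bijective. Then $p$ is not critical for any abelian group $H$ interpretable in $A$.
\end{prop}

\begin{proof}
We first show that multiplication by $p$ is bijective on each definable subgroup $P$ of $A^n$. By the Baur--Monk theorem, $P$ is a finite union of sets $D\setminus\bigcup_iD_i$, where $D$ is a coset of a pp-subgroup $P_0$ and the finitely many $D_i$ are cosets of subgroups of $P_0$. After splitting $D$ into smaller cosets, we may assume that these subgroups have infinite index in $P_0$. For $g\in P_0$, Neumann's lemma says that the sets $D_i$ and $D_i-g$ do not cover $D$. So $x$ and $x+g$ lie in $P$ for some $x$, and $g\in P$. Thus each $P_0$ is contained in $P$, and by Neumann's lemma one of them has finite index in $P$.

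Multiplication by $p$ is an automorphism of $A$, so it is bijective on this $P_0$ and on $A^n/P_0$. It is therefore injective, and so bijective, on the finite group $P/P_0$. Hence it is bijective on $P$.

Let $\Gamma\subseteq A^n\times H$ be the graph of the map $\pi$ that interprets $H$. By the Hrushovski--Pillay theorem, $\Gamma$ is a finite union of nonempty sets $D\setminus\bigcup_iD_i$, where $D$ and the $D_i$ are now cosets of definable subgroups of $A^n\times H$. The projections of the sets $D$ cover $H$. So one $D$ is a coset of a subgroup $L$ whose projection $H_1$ has finite index in $H$.

Put $F=\{y:(0,y)\in L\}$ and fix $(x,y)\in D\setminus\bigcup_iD_i$. Since $\Gamma$ is the graph of a function, the coset $\{x\}\times(y+F)$ is covered by the sets $D_i$ and the singleton $\{(x,y)\}$. The singleton cannot be omitted, so $F$ is finite by Neumann's lemma.

Let $P$ be the projection of $L$ to $A^n$, and let $Q=\{x:(x,0)\in L\}$. The group $L$ induces an isomorphism between $P/Q$ and $H_1/F$. So multiplication by $p$ is bijective on $H_1/F$. Consequently, for every $k$, the kernel and the cokernel of multiplication by $p^k$ on $H$ have at most $|F|\cdot[H:H_1]$ elements. If $p$ were critical, the size of one of them would increase strictly with $k$.
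\end{proof}

Every prime is critical for $\Z$. So Theorem~\ref{B} is a special case of the following.

\begin{thm}
Let $k\geq1$, and let $H$ be an abelian group with at least $k+1$ critical primes. Then $\Th(H)$ is not mutually locally interpretable with a disjoint union of $k$ connected theories. In particular, it is not connected.
\end{thm}

\begin{proof}
Let $p_0,\dots,p_k$ be critical. We may assume that $H$ is a direct sum as in Szmielew's theorem. For $i\geq1$, let $H_i$ collect the summands that belong to the prime $p_i$, and let $H_0$ collect the rest. Then $H=H_0\times\dots\times H_k$, and multiplication by $p_i$ is bijective on $H_j$ whenever $j\neq i$. The theory $\Th(H_0)\sqcup\dots\sqcup\Th(H_k)$ locally interprets $\Th(H)$.

Suppose that $\Th(H)$ is mutually locally interpretable with $T_1\sqcup\dots\sqcup T_k$, where each $T_l$ is connected. Each $T_l$ is then locally interpretable in a single $\Th(H_j)$, and some index $i$ is not used. So the disjoint union of the groups $H_j$ with $j\neq i$ interprets an abelian group for which $p_i$ is critical. That disjoint union is interpretable in $\prod_{j\neq i}H_j$, viewed as a module over the ring $\Z^k$. This contradicts Proposition~\ref{nocrit}.
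\end{proof}

\begin{ex}
For the integers, one can use $\Z\equiv\Z_{(2)}\times\Z[1/2]$. The theorem also applies to the circle group and to the multiplicative groups $\Q_{>0}$ and $\C^\times$, for which every prime is critical. The last of these shows that a strongly minimal theory can be disconnected.
\end{ex}

\section{Sums in a Disjoint Union}\label{rings}
From now on we work in an arbitrary disjoint union $\cM\sqcup\cN$. The following lemma is the tool for both positive results. Its proof is a cut-and-paste argument of the kind used in communication complexity \cite{KN97}.

\begin{lem}[Exchange Lemma]\label{exchange}
Let $G$ be an abelian group interpreted in $\cM\sqcup\cN$. Let $s:Y\times Z\to G$ be definable, where $Y$ is left and $Z$ is right. There is a $k$ such that, for all $y_1,\dots,y_k\in Y$ and $z_1,\dots,z_k\in Z$, some permutation $\rho\neq\mathrm{id}$ of $\{1,\dots,k\}$ satisfies
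\[
\sum_{i=1}^k s(y_i,z_{\rho(i)})=\sum_{i=1}^k s(y_i,z_i).
\]
\end{lem}

\begin{proof}
Let $\pi:X\to G$ be the interpretation, where $X\subseteq M^m\times N^n$. Let $W$ be the set of all $((u,u',y),(v,v',z))$ such that $(u,v)$ and $(u',v')$ lie in $X$ and
\[
\pi(u',v')=\pi(u,v)+s(y,z).
\]
By Lemma~\ref{orth}(a), $W$ is a union of $r$ rectangles, for some $r$. Choose $k$ with $k!>r^k$.

Let the $y_i$ and $z_i$ be given. For each $S\subseteq\{1,\dots,k\}$, fix $(u_S,v_S)\in X$ with $\pi(u_S,v_S)=\sum_{i\in S}s(y_i,z_i)$. For a permutation $\sigma$, write $\sigma[t]$ for $\{\sigma(1),\dots,\sigma(t)\}$. For $1\leq t\leq k$, the point
\[
\bigl((u_{\sigma[t-1]},u_{\sigma[t]},y_{\sigma(t)}),\ (v_{\sigma[t-1]},v_{\sigma[t]},z_{\sigma(t)})\bigr)
\]
belongs to $W$, and we choose one of the $r$ rectangles that contains it. Two different permutations $\sigma$ and $\tau$ receive the same sequence of $k$ rectangles. Combining the first component for $\sigma$ with the second component for $\tau$, we stay in $W$. So, for each $t$,
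\[
\pi(u_{\sigma[t]},v_{\tau[t]})=\pi(u_{\sigma[t-1]},v_{\tau[t-1]})+s(y_{\sigma(t)},z_{\tau(t)}).
\]
We have $\sigma[0]=\tau[0]=\emptyset$ and $\sigma[k]=\tau[k]=\{1,\dots,k\}$. Adding the $k$ equations gives the lemma with $\rho=\tau\sigma^{-1}$.
\end{proof}

\begin{prop}\label{domain}
A ring $R$ without zero divisors that is interpreted in $\cM\sqcup\cN$ is left or right.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{orth}(d), $R$ has an infinite left subset $Y$ and an infinite right subset $Z$. Let $k$ be given by Lemma~\ref{exchange} for $s(y,z)=yz$. Choose distinct $z_1,\dots,z_k\in Z$.

Consider a permutation $\rho\neq\mathrm{id}$, and let $j$ be the largest index that it moves. Once $y_1,\dots,y_{j-1}$ are fixed, the equation $\sum_{i\leq j}y_i(z_{\rho(i)}-z_i)=0$ holds for at most one $y_j$. Since $Y$ is infinite, we can choose $y_1,\dots,y_k\in Y$ one after another so that all these equations fail. This contradicts Lemma~\ref{exchange}.
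\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Given a theorem $\varphi$ of $T$, let $\psi$ be its conjunction with the axioms for rings without zero divisors. By Proposition~\ref{domain} and Lemma~\ref{orth}(c), a model of $\psi$ interpreted in $\cM\sqcup\cN$ is interpretable in $\cM$ or in $\cN$. Now apply Lemma~\ref{crit}.
\end{proof}

\section{Presburger Arithmetic}\label{pres}
The analogue of Proposition~\ref{domain} fails for discretely ordered groups. For instance, the lexicographic product $\Q\times\Z$ is interpretable in the disjoint union of its factors and is neither left nor right. So we shall construct a new group on one side.

\subsection{Splitting an Ordered Group}

\begin{lem}\label{split}
Let $G$ be an ordered abelian group interpreted in $\cM\sqcup\cN$. Then $G=A+B$ for some left set $A$ and some right set $B$.
\end{lem}

\begin{proof}
By (FV), it suffices to cover the image of a definable map $s:Y\times Z\to G$ by such a sum, where $Y$ is left and $Z$ is right. Put
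\[
\Delta(y,y',z,z')=s(y,z)-s(y,z')-s(y',z)+s(y',z').
\]
By Lemma~\ref{orth}(a), we can colour $Y^2$ and $Z^2$ with finitely many colours so that the sign of $\Delta$ (positive, zero or negative) depends only on the colours of $(y,y')$ and $(z,z')$.

Let $E_{yy'}$ be the equivalence relation on $Z$ defined by $\Delta(y,y',z,z')=0$. It depends only on the colour of $(y,y')$. Write $y\approx y'$ if $E_{yy'}$ has finitely many classes. This is an equivalence relation, since $E_{yy'}\cap E_{y'y''}\subseteq E_{yy''}$.

Suppose that $\approx$ has infinitely many classes. By Ramsey's theorem, there are pairwise inequivalent $y_1,y_2,\dots$ whose increasing pairs all have one colour. Then $E_{y_1y_2}$ has infinitely many classes. So there are $z_1,z_2,\dots$, pairwise inequivalent under $E_{y_1y_2}$, whose increasing pairs all have one colour. Thus $\Delta(y_i,y_j,z_l,z_m)$ has the same nonzero sign for all $i<j$ and $l<m$. We may assume that it is positive.

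If a permutation $\rho$ has $i<j$ and $\rho(i)>\rho(j)$, then exchanging these two values increases $\sum_ts(y_t,z_{\rho(t)})$ by $\Delta(y_i,y_j,z_{\rho(j)},z_{\rho(i)})>0$. So, for each $k$, the identity is the only permutation of $\{1,\dots,k\}$ that maximizes this sum. This contradicts Lemma~\ref{exchange}.

Hence there is a finite set $Y_0$ meeting all classes of $\approx$. Let $Z_0$ be a finite set meeting all classes of the finitely many relations $E_{yy'}$ with $y\approx y'$. Given $(y,z)$, choose $y_0\in Y_0$ with $y\approx y_0$, and $z_0\in Z_0$ with $z\mathrel{E_{yy_0}}z_0$. Then
\[
s(y,z)=s(y,z_0)+\bigl(s(y_0,z)-s(y_0,z_0)\bigr).
\]
The first summand lies in the left set $s(Y\times Z_0)$, and the second in the right set $s(Y_0\times Z)-s(Y_0\times Z_0)$.
\end{proof}

\subsection{Moving a Discrete Group to One Side}
An ordered abelian group is \emph{discrete} if it has a least positive element, which we call $1$. For a subset $A$ of a group, $\gen A$ is the subgroup it generates and $A^{(n)}$ is the set of sums of $n$ elements of $A$.

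\begin{prop}\label{discrete}
If $\cM\sqcup\cN$ interprets a discrete ordered abelian group $G$, then $\cM$ or $\cN$ interprets a discrete ordered abelian group.
\end{prop}

\begin{proof}
A \emph{frame} is a pair $(A,B)$ of subsets of $G$ such that $A$ is left, $B$ is right, both contain $0$ and $1$ and are closed under negation, and $A+B$ is a subgroup. Frames exist by Lemma~\ref{split}. For a frame, put
\[
F=A^{(3)}\cap B^{(3)}\quad\text{and}\quad\Lambda=\gen A\cap\gen B .
\]
The set $F$ is finite by Lemma~\ref{orth}(b).

\medskip\noindent\emph{Claim 1.} We have $B+B\subseteq B+F$ and $\Lambda=\gen F$. Hence $\gen B=B+\Lambda$. The same holds with $A$ in place of $B$.

\medskip\noindent\emph{Proof of Claim 1.}
Suppose that $(\alpha_1+\beta_1)+(\alpha_2+\beta_2)=\alpha_3+\beta_3$, with $\alpha_i\in A$ and $\beta_i\in B$. Then $\alpha_1+\alpha_2-\alpha_3=\beta_3-\beta_1-\beta_2$ belongs to $F$. The case $\alpha_1=\alpha_2=0$ gives $B+B\subseteq B+F$. The general case shows that $\alpha+\beta\mapsto\alpha+\gen F$ is a well-defined homomorphism from $A+B$ to $G/\gen F$. It agrees with the quotient map on $\gen A$ and vanishes on $\gen B$. So $\Lambda\subseteq\gen F$. The converse inclusion is clear.

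\medskip
Fix a frame for which the finitely generated group $\Lambda$ has least rank, and replace $G$ by $A+B$. Let $a$ be the largest element of $F$, so that $a\geq1$. Let $C=\bigcup_n[-na,na]$, a convex subgroup containing $\Lambda$. Define $\lambda:C\to\R$ by
\[
\lambda(x)=\sup\{m/n: m\in\Z,\ n\geq1,\ ma\leq nx\}.
\]
This is a weakly increasing homomorphism with $\lambda(a)=1$. If $\lambda$ takes only finitely many values on a definable subset of $C$, then its fibres on that set are definable, because inequalities $nx<ma$ separate them.

If $x\in\Lambda$ and $x=\alpha+\beta$ with $\alpha\in A$ and $\beta\in B$, then $\alpha,\beta\in\Lambda$. Applying this to $x=na$, we see that $A\cap C$ or $B\cap C$ is cofinal in $C$. By symmetry, assume that $B\cap C$ is. We shall interpret the required group in $\cN$. By Claim~1, $K=B+C$ is a subgroup.

\medskip\noindent\emph{Claim 2.} There is a $c\in C$ with $c\geq a$ and $K=B+[-c,c]$.

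\medskip\noindent\emph{Proof of Claim 2.}
By Lemma~\ref{orth}(a), there are only finitely many sets $A\cap(B+[-b,b])$ with $b\in B$. They increase with $b$, and those with $b\in C$ have union $A\cap K$. So $A\cap K\subseteq B+[-b,b]$ for some positive $b\in C$. If $\alpha+\beta\in K$, then $\alpha\in A\cap K$. Hence $K\subseteq B+B+[-b,b]\subseteq B+F+[-b,b]$, and $c=a+b$ works.

\medskip\noindent\emph{Claim 3.} If $Z\subseteq G$ is right and $d\in C$, then $\lambda(Z\cap[-d,d])$ is finite.

\medskip\noindent\emph{Proof of Claim 3.}
Suppose not. Then $\lambda(1)=0$, since otherwise $C=\Z\cdot1$ and $[-d,d]$ is finite. Moreover, $\lambda$ takes arbitrarily small positive values on $(Z-Z)\cap C$. We deduce:
\begin{itemize}
\item[$(*)$] if $Y\subseteq G$ is left and $d'\in C$, then $\lambda(Y\cap[-d',d'])$ is finite.
\end{itemize}
Otherwise $\lambda$ would also take arbitrarily small positive values on $(Y-Y)\cap C$. There would then be infinitely many sets $\{y\in Y-Y:y<z\}$ with $z\in Z-Z$, contrary to Lemma~\ref{orth}(a).

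Let $O=\ker\lambda$ and $A_0=A\cap K$. By Claim~2, $A_0$ is definable and is covered by the sets $A_0\cap[\beta-c,\beta+c]$ with $\beta\in B$. There are only finitely many of these sets. By $(*)$, applied to $A_0-\beta$, each meets only finitely many cosets of $O$. So $A_0\subseteq F'+A_1$ for a finite set $F'$, where $A_1=(A_0-A_0)\cap O$. By $(*)$ again, $A_1$ is definable. It is left, is closed under negation, and contains $0$ and $1$.

Now $K=A_0+B\subseteq F'+A_1+B$. Let $K'=\gen{A_1}+\gen B$, a subgroup of $K$. Then $K'\subseteq(F'\cap K')+A_1+B$. Since $F'$ is finite, it follows that $K'=A_1^{(n)}+B^{(n)}$ for some $n$. Thus $(A_1^{(n)},B^{(n)})$ is a frame. Its group $\gen{A_1}\cap\gen B$ is contained in $\Lambda\cap O$. As $\lambda(a)=1$, this group has smaller rank than $\Lambda$, a contradiction.

\medskip\noindent\emph{The new group.}
Let $\beta\in B$. Since $\beta\pm2c\in K$, Claim~2 gives elements of $B$ above and below $\beta$ at a distance in $[c,3c]$. We call the passage to such an element a \emph{step} up or down. By Claim~3, the sets
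\[
S=\lambda\bigl((B-B)\cap[c,3c]\bigr)\quad\text{and}\quad S_0=\lambda\bigl(B\cap[0,3c]\bigr)
\]
are finite. Also, $S$ is nonempty and consists of positive numbers. From any positive $\beta\in B\cap C$, finitely many steps down lead into $[0,3c]$. Hence, for $j\in\N$:
\begin{itemize}
\item[$(\dagger)$] if $\beta\in B\cap C$ and $\beta>3jc$, then $\lambda(\beta)$ is the sum of an element of $S_0$ and at least $j$ elements of $S$.
\end{itemize}

Put $P=\gen B$ and $P_0=P\cap C=(B\cap C)+\Lambda$. By $(\dagger)$, the group $\lambda(P_0)$ is generated by $S\cup S_0\cup\lambda(F)$. So it is free abelian of finite rank. Replace the members of a basis by sufficiently close rationals, and rescale. This gives a surjective homomorphism $h:\lambda(P_0)\to\Z$ that is positive on $S$. Put $\eta=h\circ\lambda:P_0\to\Z$, and fix $e\in P_0$ with $\eta(e)=1$.

Call $x\in P$ \emph{$*$-positive} if $x$ is above all of $C$, or if $x\in P_0$ and $\eta(x)>0$. This makes $G^*=P/\ker\eta$ an ordered abelian group, whose least positive element is the class of $e$.

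\medskip\noindent\emph{The interpretation.}
Let $m=\max h(S)$ and $B^*=B+\{0,e,\dots,(m-1)e\}$, a right set. For $x\in P$ there is a $\beta\in B$ with $x-\beta\in P_0$. A step from $\beta$ changes $\eta(x-\beta)$ by an amount between $1$ and $m$, in the direction of our choice. So we can arrange that $0\leq\eta(x-\beta)<m$. Thus $B^*$ maps onto $G^*$.

For $f\in P_0$, the set of $\beta\in B$ such that $\beta+f$ is $*$-positive is definable. Indeed, by $(\dagger)$ and the symmetry of $B$, there is a $d\in C$ such that this set contains all $\beta\in B$ above $d$ and none below $-d$. On $B\cap[-d,d]$ it is a union of fibres of $\lambda$, and Claim~3 applies.

By Claim~1, the sets $B^*-B^*$ and $B^*+B^*-B^*$ lie in $B+F^*$ for a finite $F^*\subseteq P_0$. So $*$-positivity is definable on them. An element of $P$ lies in $\ker\eta$ just when neither it nor its negative is $*$-positive. Hence the order, the equality and the graph of addition of $G^*$ have definable preimages in $B^*$. By Lemma~\ref{orth}(c), $G^*$ is interpretable in $\cN$.
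\end{proof}

It remains to recall that a finite subtheory of Presburger arithmetic locally interprets all of it. This is known; see for example \cite[Section~1]{Vis26}.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\varphi\in\Th(\Z,+,<)$. By Presburger's axiomatization, there is an $n\geq1$ such that $\varphi$ holds in every discrete ordered abelian group $H$ with $H=nH+\{0,\dots,n-1\}$.

Let $G$ be any discrete ordered abelian group. The set $L=nG+\{0,\dots,n-1\}$ is a definable subgroup. Let $H=\{x:[-|x|,|x|]\subseteq L\}$. Since $[-x-y,x+y]=[-x,x]+[-y,y]$ for $x,y\geq0$, the set $H$ is a convex subgroup, and it contains $1$. If $x\in H$ and $x=ny+r$ with $r\in\{0,\dots,n-1\}$, then $y\in H$ by convexity. So $H\models\varphi$.

By Proposition~\ref{discrete}, Lemma~\ref{crit} now applies with $\psi$ the conjunction of the axioms for discrete ordered abelian groups.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{table}]
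Connectedness is invariant under mutual local interpretability. The structures with multiplication are covered by Theorem~\ref{Cthm}, since $(\N,+,\times)$ and $(\Z,+,\times)$ interpret each other. The structures $(\N,+)$, $(\N,+,<)$ and $(\Z,+,<)$ interpret one another and are covered by Theorem~\ref{D}. Each sentence true in $(\Q,+)$, $(\R,+)$ or $(\C,+)$ holds in $\Z/p\Z$ for large primes $p$. So their common theory is locally interpretable in every theory and is trivially connected. The three remaining structures are covered by Theorems~\ref{A} and~\ref{B}.
\end{proof}

\section{Conclusions}
We found two ways in which a familiar theory can fall apart.
\begin{itemize}
\item \emph{By scale.} The ordered group of the reals splits into a discrete part and a bounded part (Theorem~\ref{A}).
\item \emph{By primes.} The group of the integers splits into its localizations (Theorem~\ref{B}).
\end{itemize}
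Multiplication without zero divisors prevents any splitting (Theorem~\ref{Cthm}), and so does a discrete order on the additive group (Theorem~\ref{D}). Thus connectedness can be lost by adding structure, as from $(\R,<)$ to $(\R,+,<)$, and regained by adding more.

Corollary~\ref{table} concerns structures with addition. Our arguments leave two natural multiplicative cases undecided.

\begin{prob}
Is Skolem arithmetic $\Th(\N,\times)$ connected? Is $\Th(\Q,\times,<)$?
\end{prob}

\end{document}
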